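# Smooth Wilson loops in AdS₅ from a path-ordered Bethe ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive integral equations for the area of minimal surfaces ending on smooth loops in AdS$_{d+1}$, for every $d\ge2$ and in both signatures. The unknown is a matrix of cross ratios, and a path-ordered exponential replaces the exponential of the usual Thermodynamic Bethe Ansatz. In Lorentzian AdS₃ we recover Toledo's continuum equations, without using polygons. The derivation applies when the worldsheet is convex in its natural flat coordinate and the integrands have no poles. We prove that poles are absent for all such surfaces in Lorentzian AdS₃, for those in Euclidean AdS₃ with principal curvatures at most one, and for all nearby surfaces in higher dimensions. We also find the exact area of a family of non-planar loops.

## I. Introduction

Plateau's problem asks for the surface of least area spanning a given contour. Posed at the boundary of Anti-de Sitter space, it computes the Wilson loops of $\mathcal N=4$ Super Yang–Mills theory at strong coupling [1]. The equations of the surface are integrable, so one may hope to obtain the area without finding the surface.

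For null polygons this has been achieved, both in AdS₃ and in the full AdS₅ [2,3]. The cross ratios of the polygon, deformed by a spectral parameter, obey Thermodynamic Bethe Ansatz (TBA) equations whose free energy gives the area.

Less is known for smooth loops. Toledo [4,5] sent the number of cusps to infinity and obtained a continuum TBA (CTBA) for loops in $\mathbb R^{1,1}$. He named AdS₅ and Euclidean AdS as the next cases, and we know of no later solution of either.

A second approach, due to Kruczenski [6], attaches a linear differential equation to the loop and demands trivial monodromy for every value of the spectral parameter. It has been extended to Lorentzian AdS₃ [7] and to Euclidean AdS of any dimension [8]. The monodromy condition has been solved perturbatively [9], numerically [10] and for Mathieu potentials [11]; see [12] for recent perturbative work. Irrgang and Kruczenski [7] called for a direct derivation of the CTBA connecting the two approaches.

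We give such a derivation and use it to extend the CTBA to every dimension and both signatures. Through a boundary point of the worldsheet, draw the chord whose direction is the phase of the spectral parameter. Take the logarithmic derivative of the solution that vanishes at the far end of this chord. It fails to be holomorphic in the spectral parameter only because the chord turns, and the failure is exactly a cross ratio. The Cauchy–Pompeiu formula then gives an integral equation, whether or not the cross ratios commute. The chords play the role of the WKB triangulations of [13], and the use of a $\bar\partial$ derivative comes from inverse scattering [14].

Section II states the equations and their range of validity. Section III treats an exact non-planar example. The proofs are in the appendices.

## II. Minimal area for smooth curves in any dimension

Let $X$, with $X\cdot X=-1$, be a spacelike minimal disc in AdS$_{d+1}$. In a conformal coordinate $z$ write
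$$\partial X\cdot\bar\partial X=2e^{2\alpha},\qquad \partial^2X=2\,\partial\alpha\,\partial X+2iq,\qquad \rho=e^{-\alpha},\tag{1}$$
where $q$ is a complex normal vector. Represent normal vectors by gamma matrices with $\gamma(v)^2=-v\cdot v$. These are numbers for AdS₃ and $2\times2$ matrices for AdS₄ and AdS₅.

Let $b$ be the spin connection of the normal bundle, with covariant derivatives $D=\partial+b_z$ and $\bar D=\bar\partial+b_{\bar z}$. Put $\Phi=\gamma(q)$ and $\tilde\Phi=\gamma(\bar q)$. The Pohlmeyer equations and the regularized area are [6–8]
$$\partial\bar\partial\alpha=e^{2\alpha}+\rho^2q\cdot\bar q,\qquad \bar D\Phi=D\tilde\Phi=0,\qquad [D,\bar D]=\tfrac12\rho^2[\tilde\Phi,\Phi],\tag{2}$$
$$A=-2\pi-4\int \rho^2\,q\cdot\bar q\;d^2z,\tag{3}$$
where $d^2z$ is the Euclidean area element. We make two assumptions.

**(H1)** The fields $\rho,q,b$ are smooth on the closed disc, and $\rho$ has a simple zero at its boundary.

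**(H2)** The holomorphic differential $q\cdot q\,dz^4$ has no zeros on the closed disc. The coordinate in which $q\cdot q=1$ maps the disc onto a convex domain $\Sigma$ whose boundary has positive curvature.

We parameterize this boundary counterclockwise as $z_\sigma$, with $\sigma$ of period $2\pi$. It is the worldsheet curve of [4], where zeros are likewise excluded. Since $\Phi^2=\tilde\Phi^2=-1$, the matrices
$$J=(1+\Phi)/\sqrt2,\qquad \tilde J=(1+\tilde\Phi)/\sqrt2\tag{4}$$
are square roots of $\Phi$ and $\tilde\Phi$, with eigenvalues among $e^{\pm i\pi/4}$. In Lorentzian AdS₃ we may instead normalize $q\cdot q=-1$ and take $\Phi=\tilde\Phi=J=\tilde J=1$. All formulas below hold for this choice too.

On the boundary, the linear problem with spectral parameter $\zeta$ becomes the matrix Hill equation
$$D_\sigma^2\psi=\left(u+\zeta^{-2}z_\sigma'^{\,2}\,\Phi+\zeta^{2}\bar z_\sigma'^{\,2}\,\tilde\Phi\right)\psi,\qquad D_\sigma=\partial_\sigma+b_\sigma .\tag{5}$$
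Here $u$ is a scalar function, and all solutions are antiperiodic. This is a spinor form of the boundary problem of [6–8].

Let $T_{\sigma\tau}$ be the matrix solution with $T=0$ and $D_\sigma T=1$ at $\sigma=\tau$. Our Y-function is
$$Y_{\sigma\tau}=-T_{\tau\sigma}^{-1}\,T_{\sigma\tau}^{-1}.\tag{6}$$
If $x=\psi_A^{-1}\psi_B$ is the ratio of two independent matrix solutions, then $T_{\sigma\tau}=\psi_A(\sigma)(x_\sigma-x_\tau)(\psi_A(\tau)x'_\tau)^{-1}$. Hence $Y_{\sigma\tau}$ is conjugate to
$$x'_\sigma\,(x_\sigma-x_\tau)^{-1}\,x'_\tau\,(x_\sigma-x_\tau)^{-1}.\tag{7}$$
In AdS₅ at $\zeta=1$, the matrix $x$ is the position $x_{\alpha\dot\alpha}$ of the loop, up to a complexified conformal transformation. So (7) is the matrix version of the bi-local cross ratio of [4].

To each pair of points attach the chord $z_\sigma-z_\tau=\ell\,e^{i\varphi}$, and write $\varphi=\varphi_{\sigma\tau}$ when needed. A function of $(\sigma,\tau)$ with argument $\theta$ is evaluated at $\zeta=e^{\theta+i\varphi}$. Our last assumption says that $Y$ is finite where we integrate it.

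**(H3)** $T_{\sigma\tau}(\theta)$ is invertible for all real $\theta$ and all $\sigma\ne\tau$.

**Main result.** *Under (H1)–(H3), equations (8)–(10), (12) and (13) below hold, and the integrals in them converge.*

Integrals along the boundary are always performed before the integral over $\theta\in\mathbb R$. Section II C shows when (H3) is automatic.

### A. Path-ordered continuum TBA

Put $U_{\sigma\tau}=T_{\sigma\tau}/(2\sin\frac{\sigma-\tau}2)$ and $y^{\rm circ}_{\sigma\tau}=(2\sin\frac{\sigma-\tau}2)^{-2}$. The equations are
$$Y_{\sigma\tau}(\theta)=y^{\rm circ}_{\sigma\tau}\;U_{\tau\sigma}(\theta)^{-1}\,U_{\sigma\tau}(\theta)^{-1},\tag{8}$$
$$U_{\sigma\tau}(\theta)=\mathcal P\exp\int_\tau^\sigma d\sigma'\,\Big[N_{\sigma'}(\theta+i\varphi_{\sigma\tau})-b_{\sigma'}\Big],\tag{9}$$
$$N_\sigma(\xi)=z'_\sigma J_\sigma\,e^{-\xi}+\bar z'_\sigma\tilde J_\sigma\,e^{\xi}+\frac{i}{2\pi}\int d\theta\oint d\tau\;\frac{Y_{\sigma\tau}(\theta)-y^{\rm circ}_{\sigma\tau}}{\sinh(\xi-\theta-i\varphi_{\sigma\tau})}.\tag{10}$$
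In (9), points nearer to $\sigma$ stand to the left, and either arc from $\tau$ to $\sigma$ may be used. Neither $u$ nor any field in the interior of $\Sigma$ appears.

### B. Area, kinks and the normal connection

The large-$|\theta|$ behavior is described by matrix versions of the kinks of [4],
$$Y^{\rm kink}=z'_\sigma z'_\tau\,\zeta^{-2}\Phi_\sigma\,{\rm csch}^2(J_\sigma\ell e^{-\theta}),\qquad Y^{\rm akink}=\bar z'_\sigma\bar z'_\tau\,\zeta^{2}\tilde\Phi_\sigma\,{\rm csch}^2(\tilde J_\sigma\ell e^{\theta}).\tag{11}$$
With $A_\Sigma$ the Euclidean area of $\Sigma$, the regularized area is
$$A=-2\pi+\frac{4A_\Sigma\,{\rm tr}\,\tilde J+A_{\rm free}}{{\rm tr}\,J^{-1}},\qquad A_{\rm free}=\frac1\pi\int d\theta\oint d\sigma\oint d\tau\;\ell\,e^{-\theta}\,{\rm tr}\,(Y-Y^{\rm kink}).\tag{12}$$
In AdS₄ and AdS₅, in either signature, this reads $A=-2\pi+4A_\Sigma+A_{\rm free}/\sqrt2$.

The connection in (9) obeys two sum rules, which have no counterpart in AdS₃. Let $Y^{\rm reg}$ be the traceless part of $Y-Y^{\rm kink}-Y^{\rm akink}$, and let $\nu=-iz'_\sigma/|z'_\sigma|$ be the outward normal. Then
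$$D_\sigma\Phi=\frac{2i}{\pi}\int d\theta\oint d\tau\,\frac{\nu}{\nu+\zeta}\,Y^{\rm reg}_{\sigma\tau},\qquad D_\sigma\tilde\Phi=-\frac{2i}{\pi}\int d\theta\oint d\tau\,\frac{\zeta}{\nu+\zeta}\,Y^{\rm reg}_{\sigma\tau}.\tag{13}$$

As in [3,4], the description is parametric. The real and imaginary parts of $q$ are orthogonal. Suppose one of them is nowhere null, as is always true in Euclidean signature, and call its direction $n$. Along the boundary, choose a frame in which $n$ is constant and the other vectors are parallel in $n^\perp$, up to a constant twist.

The data are then the curve $z_\sigma$ and the $d-2$ components of the other part of $q$. This makes $d-1$ functions, the number needed for a loop in $d$ dimensions. The remaining components of $b_\sigma$ are those of $D_\sigma n$, and (13) expresses them through $Y$.

### C. AdS₃ and the absence of poles

In AdS₃ everything commutes, $b=0$, and we can take $J=\tilde J$. Insert (10) into (9). The terms with both integration points on the same arc cancel by antisymmetry, leaving
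$$Y_{\sigma_2\sigma_1}=y^{\rm circ}_{\sigma_2\sigma_1}\exp\left[-4J\ell\cosh\theta-\int\frac{d\theta'}{i\pi}\int_{\sigma_1}^{\sigma_2}\!d\tau_1\int_{\sigma_2}^{\sigma_1+2\pi}\!d\tau_2\,\frac{Y_{\tau_2\tau_1}(\theta')-y^{\rm circ}_{\tau_2\tau_1}}{\sinh(\theta-\theta'+i\varphi_{\sigma_2\sigma_1}-i\varphi_{\tau_2\tau_1})}\right],\tag{14}$$
$$A=-2\pi+4J^2A_\Sigma+JA_{\rm free}.\tag{15}$$
For $J=1$, equation (14) is exactly the CTBA of [4]. For $J=e^{i\pi/4}$ it is the CTBA of Euclidean AdS₃.

At $J=1$, the last two terms of (15) have the opposite sign to those in [4]. Our sign is forced by (3), because $q\cdot\bar q=-1$ for a timelike normal. It agrees with the Lorentzian area formula of [7].

We now give a criterion for (H3). Let ${\rm Re}$ denote the Hermitian part of a matrix, and let $b_s$ be the connection along an arbitrary unit vector of the $z$-plane. Suppose there is a spinor frame in which $\Phi$ is anti-Hermitian and
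$$\|{\rm Re}\,b_s\|+\rho\,\|{\rm Re}\,\tilde\Phi\|<\frac{1-|\partial\rho|}{\rho}\qquad\text{on }\overline\Sigma.\tag{16}$$
Suppose the same holds with $\Phi$ and $\tilde\Phi$ exchanged, in a possibly different frame. Appendix B proves that (H3) follows. It also proves that (H1) and (H2) alone imply (H3) for:

1. every surface in Lorentzian AdS₃, whatever the size of $\Sigma$;
2. every surface in Euclidean AdS₃ with principal curvatures of modulus at most one;
3. every surface in AdS$_{d+1}$ whose fields are sufficiently $C^\infty$-close to those of a surface of type 1 or 2.

The perturbations in the third case are otherwise arbitrary and may point in all normal directions of AdS₅.

## III. An exact solution

We now exhibit non-planar loops to which the equations apply. In Euclidean AdS₄, let $\Sigma$ be a disc of radius $R$ and take
$$\Phi=i\begin{pmatrix}0&e^{\beta}\\e^{-\beta}&0\end{pmatrix},\qquad \tilde\Phi=i\begin{pmatrix}0&e^{-\beta}\\e^{\beta}&0\end{pmatrix},\qquad b=\tfrac12(\partial\beta\,dz-\bar\partial\beta\,d\bar z)\,\sigma_3,$$
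with $\alpha$ and $\beta$ radial. Then $q\cdot\bar q=\cosh2\beta$. For $\beta\neq0$ the real and imaginary parts of $q$ are independent, so the surface lies in no AdS₃.

With $t=\partial^2\rho/\rho$, equations (2) give
$$\partial\bar\partial\beta=-\rho^2\sinh2\beta,\qquad \partial^2\rho=t\rho,\qquad \bar\partial\big(t+(\partial\beta)^2\big)=-2\,\partial(\rho^2\cosh2\beta).\tag{17}$$
These radial equations are regular at $\rho=0$. For fixed $\beta(0)$ and small $R$, the solution is therefore a smooth perturbation of $\rho=(R^2-|z|^2)/R$ with constant $\beta$.

In the frames $e^{\pm\beta\sigma_3/2}$, the left side of (16) is at most $|\partial\beta|+\rho|\sinh2\beta|=O(R)$. The right side is approximately $1/(R+|z|)$. Thus (H1)–(H3) hold for small $R$.

On $z_\sigma=Re^{i\sigma}$ we have $b_\sigma=i\mu\sigma_3$, where $\mu=z\partial\beta$, and $u=-z^2t-\frac14$. Both $\mu$ and $u$ are constants. Multiplying the last equation of (17) by $z$ and integrating over the disc gives
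$$A=-2\pi+2\pi\left(u+\tfrac14-\mu^2\right).\tag{18}$$

The two constants are fixed by antiperiodicity. From now on $\beta$ denotes its boundary value. Expanding (5) in half-integer Fourier modes splits it into four three-term recursions. Each has at most one decaying solution, and (5) has four antiperiodic solutions, so each has exactly one. Put
$$\delta_j=\left(2j+\tfrac12+(-1)^j\mu\right)^2+u,\qquad h_j=-R^4e^{-2(-1)^j\beta}.$$
The conditions are
$$\delta_0=\cfrac{h_0}{\delta_1-\cfrac{h_1}{\delta_2-\cdots}}+\cfrac{h_{-1}}{\delta_{-1}-\cfrac{h_{-2}}{\delta_{-2}-\cdots}}\tag{19}$$
and the same equation with $(\mu,\beta)\to(-\mu,-\beta)$. The other two recursions are reflections of these. Inserting the resulting Fourier series in (6) gives an exact matrix solution of (8)–(10).

At $\beta=0$ this is the Euclidean Mathieu solution of [11]. For small $R$, (19) gives
$$u+\tfrac14=-\tfrac23R^4\cosh2\beta+O(R^8),\qquad \mu=-\tfrac13R^4\sinh2\beta+O(R^8).$$
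Hence $A=-2\pi-\frac{4\pi}3R^4\cosh2\beta+O(R^8)$. Both $\mu$ and $A$ agree with direct integration of (17) and (3) at this order.

## IV. Discussion

Equations (8)–(13) carry the continuum TBA from $\mathbb R^{1,1}$ to loops in $\mathbb R^4$, $\mathbb R^{1,3}$ and higher dimensions. The scalar structure survives in the area, which depends only on ${\rm tr}\,Y$. The new features are the path ordering and the sum rules for the normal connection.

Three limitations remain. First, we have shown that the surface solves the equations, but not that they have no other solution. We have not solved them numerically. Second, outside AdS₃ we exclude poles only under (16), which is a sufficient condition. Third, our proof does not cover zeros of $q\cdot q$ or non-convex $\Sigma$. There the far end of a chord can jump as the chord turns, and we expect the jumps to add terms like those of the polygon TBA. Finding these terms is the natural next step.

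## Appendix A: Derivation

### 1. The linear problem

For a pair of normal spinors consider
$$\rho D\phi=(\partial\rho)\phi+\tilde\phi,\quad \bar D\phi=\zeta^2\rho\tilde\Phi\tilde\phi,\quad \rho\bar D\tilde\phi=(\bar\partial\rho)\tilde\phi+\phi,\quad D\tilde\phi=\zeta^{-2}\rho\Phi\phi.\tag{A1}$$
This system has the mirror symmetry $(z,\phi,\Phi,\zeta)\leftrightarrow(\bar z,\tilde\phi,\tilde\Phi,1/\zeta)$. Cross-differentiation gives $[D,\bar D]\phi=(\partial\bar\partial\alpha-e^{2\alpha}+\rho^2\tilde\Phi\Phi)\phi$ and its mirror. Since $\{\Phi,\tilde\Phi\}=-2q\cdot\bar q$, the system is flat by (2).

The first equation of (2) can be written
$$|\partial\rho|^2-\rho\,\partial\bar\partial\rho=1+\rho^4q\cdot\bar q.\tag{A2}$$
On the boundary it gives $\partial\rho=-i\bar z'/|z'|$, and its $\partial$ derivative gives $\partial^2\rho=0$. So $t=\partial^2\rho/\rho$ is smooth on $\overline\Sigma$.

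Take $\phi$ and $\chi=D\phi$ as unknowns, so that $\tilde\phi=\rho\chi-(\partial\rho)\phi$. Then
$$D\chi=(\zeta^{-2}\Phi+t)\phi,\qquad \bar D\phi=\zeta^2\rho\tilde\Phi\tilde\phi,\qquad \bar D\chi=-\rho^2(q\cdot\bar q)\phi+\zeta^2(\partial\rho)\tilde\Phi\tilde\phi.\tag{A3}$$
All coefficients are now smooth up to the boundary. Restricting to it, we find that $\psi=z'^{-1/2}\phi=-i\bar z'^{-1/2}\tilde\phi$ obeys (5), with $u=z'^2t-\frac12\{z,\sigma\}$. Here $\{z,\sigma\}$ is the Schwarzian derivative. The factor $z'^{-1/2}$ makes every solution antiperiodic.

To identify the loop, let $\Psi_\pm$ be fundamental matrices for $\rho^{-1/2}(\phi,\tilde\phi)$ at $\zeta^2=\pm1$. Assign to $X,\partial X,\bar\partial X$ and a normal vector $n$ the matrices $\Psi_-^{-1}\Gamma\Psi_+$, with
$$\Gamma=\sigma_3,\quad 2\sigma_+/\rho,\quad -2\sigma_-/\rho,\quad -i\gamma(n)$$
respectively. By (A1), these obey the same frame equations as the vectors themselves. The assignment is therefore a constant linear map, given by chiral gamma matrices of the embedding space.

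At a boundary point, the matrix of $\rho X$ annihilates exactly the solutions with $\phi=0$ there. In AdS₅ this subspace is the twistor line of the point, and $x=\psi_A^{-1}\psi_B$ is its matrix coordinate.

Now define $M_{\sigma\tau}=(D_\sigma T_{\sigma\tau})T_{\sigma\tau}^{-1}$. At fixed $\zeta$,
$$\partial_\tau M_{\sigma\tau}=Y_{\sigma\tau},\qquad T_{\sigma\tau}^{-1}D_\tau T_{\sigma\tau}=M_{\tau\sigma}.\tag{A4}$$
To prove this, write the transfer matrix of (5) from $\tau$ to $\sigma$ as $\left(\begin{smallmatrix}C&T\\C'&T'\end{smallmatrix}\right)$, where a prime here means $D_\sigma$. Then $D_\tau T=-C$ and $D_\tau T'=-C'$. Mark the entries of the reverse transfer matrix by a star. The two matrices are inverse to each other, so
$$CT_*+TT_*'=0,\qquad C'T_*+T'T'_*=1.$$
The first relation is the second identity in (A4). Together they give $\partial_\tau M=-(C'-T'T^{-1}C)T^{-1}=-T_*^{-1}T^{-1}$.

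### 2. Large rapidity

Write $\zeta=re^{i\varphi}$, and in this subsection allow complex $r$ with $|\arg r|\le\pi/8$. With $J$ frozen at its value at $\sigma$, define
$$T^{\rm kink}=\frac{\zeta\,J^{-1}\sinh(J\ell/r)}{\sqrt{z'_\sigma z'_\tau}},\qquad M^{\rm kink}=\frac{z'_\sigma}{\zeta}J\coth(J\ell/r)-\frac{z''_\sigma}{2z'_\sigma},\qquad g=\log\frac{\det T}{\det T^{\rm kink}}.$$
At fixed $\zeta$ we have $\partial_\tau M^{\rm kink}=Y^{\rm kink}$.

We show that for small $|r|$ the matrix $T$ is invertible and, uniformly in $\sigma\ne\tau$,
$$M-M^{\rm kink}=O(1),\qquad g=O(r).\tag{A5}$$
We also show that, at fixed $\sigma\neq\tau$ and as $r\to0$,
$$M-M^{\rm kink}\to-\tfrac12D_\sigma\Phi,\qquad \frac gr\to\int_0^\ell ds\,\big(e^{2i\varphi}\omega-\rho^2q\cdot\bar q\;{\rm tr}\,J^{-1}\big).\tag{A6}$$
The integral runs along the chord, and $\omega$ is a smooth function on $\overline\Sigma$ that does not depend on the chord. The mirror statements, with antikinks, then hold as $r\to\infty$.

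*Short chords.* Fix a small $\varepsilon>0$ and let $\ell\le\varepsilon|r|$. Use a frame parallel along the boundary. Then $T$ and $T^{\rm kink}$ solve Schrödinger equations with the same initial data on an interval of length $O(\ell)$. The potentials are $O(r^{-2})$ and differ by $O(1+\ell/|r|^2)$. The Neumann series gives
$$M-M^{\rm kink}=O(\ell+\ell^2/|r|^2),\qquad g=O(\ell^2+\ell^3/|r|^2),$$
which proves (A5) in this range.

*Long chords.* Let $\ell\ge\varepsilon|r|$. By flatness we may integrate (A3) along the chord $z_\tau+se^{i\varphi}$. Use a unimodular frame in which $J$ is constant and diagonal. With $\eta=\zeta\chi$ and $v=e^{2i\varphi}t-\rho^2q\cdot\bar q$,
$$D_s\phi=r^{-1}\eta+r\rho^2\tilde\Phi\eta+O(r^2),\qquad D_s\eta=r^{-1}\Phi\phi+rv\phi+O(r^2).$$
The errors are linear in $(\phi,\eta)$. The ratio $S=\eta\phi^{-1}$ obeys
$$D_sS=r^{-1}(J^2-S^2)+r(v-\rho^2S\tilde\Phi S)+O(r^2).\tag{A7}$$

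The eigenvalues of $r^{-1}\{J,\cdot\}$ have real part at least a positive constant times $1/|r|$. So (A7) has formal solutions $\pm J+rS_1+r^2S_2^\pm$, and exact solutions $S_\pm$ within $O(r^3)$ of them. We obtain $S_+$ by integrating forward from $s=0$ and $S_-$ by integrating backward from $s=\ell$, so that errors are damped in both cases.

Since $D\Phi$ anticommutes with $\Phi$, matching orders gives
$$S_1=-\tfrac12e^{i\varphi}D\Phi,\qquad \{J,S_2^+\}=v-S_1^2-D_sS_1-\rho^2J\tilde\Phi J.\tag{A8}$$

Let $\phi_\pm$ be the matrix solutions with $\eta=S_\pm\phi_\pm$ and $\phi_\pm(0)=1$, and put $Z=\phi_-\phi_+^{-1}$. The solution vanishing at $s=0$ is $\phi_+-\phi_-$. Evaluating at $s=\ell$,
$$T=\frac{\zeta\,(1-Z)\,\phi_+\,(2J+O(r^2))^{-1}}{\sqrt{z'_\sigma z'_\tau}},\qquad M=\frac{z'_\sigma}{\zeta}(S_+-S_-Z)(1-Z)^{-1}-\frac{z''_\sigma}{2z'_\sigma}.\tag{A9}$$
The kink expressions result from the replacements $S_\pm\to\pm J$, $Z\to e^{-2J\ell/r}$ and $\phi_+\to e^{J\ell/r}$.

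The matrix $Z$ obeys $\partial_sZ=-r^{-1}\{J,Z\}+O(\|Z\|)$. Hence $Z=e^{-2Js/r}+O(r)$ uniformly, and $Z$ is exponentially small at fixed $s>0$. In particular, $1-Z$ has a bounded inverse for $\ell\ge\varepsilon|r|$. Since $b$ and $S_1$ are traceless,
$$\partial_s\log\det\phi_+=r^{-1}{\rm tr}\,J+r\,{\rm tr}(S_2^++\rho^2\tilde\Phi J)+O(r^2).$$
These facts prove (A5) and the first limit in (A6).

For the second limit, (A8) gives
$${\rm tr}(S_2^++\rho^2\tilde\Phi J)=\tfrac12{\rm tr}\,J^{-1}(v-S_1^2-D_sS_1)+\tfrac12\rho^2\,{\rm tr}\,\tilde\Phi J.$$
The only part of $S_1^2+D_sS_1$ not proportional to $e^{2i\varphi}$ is $-\frac12\bar DD\Phi$. This is a commutator with $\Phi$, so it drops out of the trace. Finally,
$${\rm tr}\,\tilde\Phi J=\tfrac12{\rm tr}\,\{\tilde\Phi,\Phi\}J^{-1}=-q\cdot\bar q\;{\rm tr}\,J^{-1},$$
which completes (A6).

### 3. The integral equations

Fix $\sigma$. By (H2), the map $(\theta,\tau)\mapsto\xi=\theta+i\varphi_{\sigma\tau}$ is a diffeomorphism from $\mathbb R\times[\sigma,\sigma+2\pi]$ onto a closed strip of height $\pi$. On this strip define
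$$N_\sigma(\xi)=M_{\sigma\tau}-\tfrac12\cot\tfrac{\sigma-\tau}2=(D_\sigma U)U^{-1}\qquad\text{at }\zeta=e^\xi.$$
It is smooth by (H3). It vanishes on both edges, because $U$ equals parallel transport up to $O((\sigma-\tau)^2)$. Extend it by $N_\sigma(\xi+i\pi)=-N_\sigma(\xi)$.

Since $M$ is holomorphic in $\zeta$ at fixed $\tau$, (A4) gives
$$\frac{\partial N_\sigma}{\partial\bar\xi}=\frac i2\,(Y_{\sigma\tau}-y^{\rm circ}_{\sigma\tau})\,\frac{d\tau}{d\varphi}.\tag{A10}$$
Apply the Cauchy–Pompeiu formula with kernel $1/\sinh$ to a long rectangle cut from the strip. The area term is the integral in (10), and the long edges contribute nothing.

By (A5), $e^\xi N_\sigma$ is bounded as $\theta\to-\infty$ and tends to $z'J$ inside the strip. By dominated convergence, the left end of the rectangle contributes $z'Je^{-\xi}$. The right end contributes $\bar z'\tilde Je^\xi$ by mirror symmetry. This proves (10).

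Next fix $\xi=\theta+i\varphi_{\sigma\tau}$ and slide the chord parallel to itself. Since $T$ is even in $\zeta$, (A4) gives
$$dU=(N_\sigma(\xi)-b_\sigma)\,U\,d\sigma-U\,(N_\tau(\xi)-b_\tau)\,d\tau.$$
The right side of (9) obeys the same equation. Both sides equal $1$ when the chord shrinks to a point of tangency, and this can be reached on either side of the chord. This proves (9) for both arcs. Equation (8) restates (6).

For the sum rules, let $Q$ be the traceless part of $M-M^{\rm kink}-M^{\rm akink}$. It vanishes at $\tau=\sigma$. By (A5) and (A6) it is bounded, and it tends to $-\frac12D_\sigma\Phi$ as $\theta\to-\infty$ and to $-\frac12D_\sigma\tilde\Phi$ as $\theta\to+\infty$.

Put $\varphi_1=\partial_\sigma\varphi$ and $\varphi_2=\partial_\tau\varphi$. In the variables $(\sigma,\tau,\theta)$, the $\tau$ derivative at fixed $\zeta$ is $\partial_\tau-i\varphi_2\partial_\theta$. For holomorphic $h(\zeta)$ we therefore have
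$$\int d\theta\oint d\tau\;h\,Y^{\rm reg}=-i\oint d\tau\;\varphi_2\,\big[hQ\big]_{\theta=-\infty}^{\theta=+\infty}.$$
Convexity gives ${\rm Re}(\zeta/\nu)\ge0$, so $h=\nu/(\nu+\zeta)$ and $h=\zeta/(\nu+\zeta)$ are bounded. Since $\oint\varphi_2\,d\tau=\pi$, these two choices give (13).

### 4. The area

By (H3), the function $g(\sigma,\tau,\theta)$ continues from large negative $\theta$ to all real $\theta$. It is smooth on the cylinder $0\le\sigma-\tau\le2\pi$ and vanishes on both edges. By (A4),
$${\rm tr}(Y-Y^{\rm kink})=(\partial_\sigma-i\varphi_1\partial_\theta)(\partial_\tau-i\varphi_2\partial_\theta)\,g.\tag{A11}$$
Let $w=z_\sigma-z_\tau$. Applying $\partial_\sigma\partial_\tau$ to $\ell e^{ik\varphi}=w^{(1+k)/2}\bar w^{(1-k)/2}$ gives the polynomial identity in $k$
$$(\partial_\sigma+ik\varphi_1)(\partial_\tau+ik\varphi_2)\,\ell=(1-k^2)\,\ell\,\varphi_1\varphi_2.$$

Multiply (A11) by $\ell$ and integrate by parts, using this identity with $k=\partial_\theta$. There are no boundary terms, since $\ell$ and $g$ both vanish on the edges. We obtain
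$$\oint\!\!\oint\ell\,{\rm tr}(Y-Y^{\rm kink})\,d\sigma\,d\tau=(1-\partial_\theta^2)\,G,\qquad G(\theta)=\oint\!\!\oint g\;\ell\,\varphi_1\varphi_2\,d\sigma\,d\tau.$$
Consequently
$$\pi A_{\rm free}=-\big[e^{-\theta}(G+G')\big]_{-\infty}^{+\infty}.\tag{A12}$$

The measure $\ell\,\varphi_1\varphi_2\,d\sigma\,d\tau$ is the Crofton measure $dp\,d\varphi$ on oriented lines, where $p$ is the signed distance from the origin [15]. Averaging an integral along chords with this measure gives $\int_0^{2\pi}d\varphi\int_\Sigma d^2z$. The term $e^{2i\varphi}\omega$ in (A6) therefore drops out. By (A5), dominated convergence and (3),
$$\lim_{\theta\to-\infty}e^{-\theta}G=\frac\pi2\,(A+2\pi)\,{\rm tr}\,J^{-1}.$$
As $\theta\to+\infty$, the mirror of (A5) gives $g=e^\theta\ell\,{\rm tr}\,\tilde J+O(\theta)$ uniformly. Hence
$$\lim_{\theta\to+\infty}e^{-\theta}G=2\pi A_\Sigma\,{\rm tr}\,\tilde J.$$
Both limits hold boundedly for $|{\rm Im}\,\theta|\le\pi/8$, where $G$ is holomorphic at large $|{\rm Re}\,\theta|$. By Cauchy's formula, $e^{-\theta}G'$ has the same limits. Substituting in (A12) proves (12).

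## Appendix B: Absence of poles

Suppose $T_{\sigma\tau}$ is not invertible at $\zeta=re^{i\varphi}$ with $r>0$. Then some nonzero solution of (A3) has $\phi=0$ at both ends of the chord. Near the ends, $\phi$ and $\tilde\phi$ are $O(\rho)$. So
$$\psi_1=\rho^{-1/2}e^{-i\varphi/2}\phi,\qquad \psi_2=\rho^{-1/2}e^{i\varphi/2}\tilde\phi$$
vanish at both ends. By (A1), along the chord they obey
$$D_s\psi_1=-ia\psi_1+(\rho^{-1}+r^2\rho\tilde\Phi)\psi_2,\qquad D_s\psi_2=ia\psi_2+(\rho^{-1}+r^{-2}\rho\Phi)\psi_1.\tag{B1}$$
Here $a=-{\rm Im}(e^{i\varphi}\partial\rho)/\rho$ is real, with $|a|\le|\partial\rho|/\rho$.

For $r\le1$, work in the frame where $\Phi$ is anti-Hermitian. Then (B1) gives
$$\frac{d}{ds}{\rm Re}\,(\psi_1^\dagger\psi_2)\ge\left(\frac{1-|\partial\rho|}{\rho}-\|{\rm Re}\,b_s\|-\rho\|{\rm Re}\,\tilde\Phi\|\right)\big(|\psi_1|^2+|\psi_2|^2\big).\tag{B2}$$
Under (16) the right side is positive, while the left side integrates to zero. This is a contradiction. For $r\ge1$ use the other frame. Thus (16) and its mirror imply (H3).

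For a surface lying in an AdS₃ we have $b=0$ and $\tilde\Phi=\pm\Phi$, so the left side of (16) vanishes. With the normalization $\Phi=\tilde\Phi=1$, the extra terms in the derivative (B2) are positive and can be dropped. It remains to prove that $(1-|\partial\rho|)/\rho>0$ on $\overline\Sigma$.

Differentiating $\partial\rho=-i\bar z'/|z'|$ along the boundary gives $\partial\bar\partial\rho=-\kappa$ there, where $\kappa>0$ is the curvature of $z_\sigma$. By (A2), $(1-|\partial\rho|)/\rho$ extends continuously to the boundary, with value $\kappa/2$.

In the interior we use the $P$-function method [16,17]. Let $c=q\cdot\bar q=\pm1$ and put
$$f=e^{2\alpha}+c\,e^{-2\alpha},\qquad P=|\partial\alpha|^2-e^{2\alpha}+c\,e^{-2\alpha}=\frac{|\partial\rho|^2-1}{\rho^2}+c\rho^2.$$
Near the boundary $P\sim-\kappa/\rho\to-\infty$, so $P$ attains its maximum inside. From $\partial\bar\partial\alpha=f$ we get
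$$\partial P=\partial^2\alpha\,\bar\partial\alpha-f\,\partial\alpha,\qquad \partial\bar\partial P=|\partial^2\alpha|^2-f^2.$$
Wherever $\partial\alpha\ne0$, these imply
$$\partial\bar\partial P\ge \frac{2f\,{\rm Re}(\bar\partial\alpha\,\partial P)}{|\partial\alpha|^2}.$$
By the strong maximum principle, the maximum of $P$ is attained at some critical point of $\alpha$. At that point $P=c\rho^2-\rho^{-2}$.

In Lorentzian AdS₃ we have $c=-1$, so $P\le-2$ everywhere. At the minimum of $\alpha$ we have $2\sinh2\alpha=f\ge0$, so $\rho\le1$. Together these give $|\partial\rho|\le1-\rho^2<1$.

In Euclidean AdS₃ we have $c=1$, and the principal curvatures are $\pm\rho^2$. If $\rho\le1$, then $P\le0$ and $|\partial\rho|^2\le1-\rho^4<1$.

This proves cases 1 and 2 of Section II C. In both cases (16) is a strict inequality between continuous functions on a compact set. It therefore survives small perturbations of the fields in any AdS$_{d+1}$, as does (H2). This proves case 3.
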